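# The least Ramanujan prime of a Maass form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a primitive Hecke–Maass cusp form of level $N$ and spectral parameter $t$ satisfies the Ramanujan conjecture at some unramified prime $p\ll (N(1+|t|))^{0.207}$. The previous exponent was $0.27332$. We also bound the least common Ramanujan prime of up to $34$ forms. Such a bound was previously known for at most three forms.

## 1. Introduction

Let $\phi$ be a primitive Hecke–Maass cusp form of level $N$, character $\chi$ and Laplace eigenvalue $\frac14+t_\phi^2$. Put
$$T=T_\phi=N(1+|t_\phi|).$$
For $p\nmid N$, write $\lambda_\phi(p)=\alpha_p+\beta_p$, where $\alpha_p,\beta_p$ are the Satake parameters. Such a prime is a *Ramanujan prime* of $\phi$ if $|\lambda_\phi(p)|\le2$, or equivalently if $|\alpha_p|=|\beta_p|=1$.

### Previous results

Ramakrishnan [R] showed that the Ramanujan primes have lower Dirichlet density at least $9/10$. Kim and Shahidi [KS] improved this to $34/35$. Luo and Zhou [LZ] obtained $34/35$ for natural density, and proved that the least Ramanujan prime satisfies
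$$p\ll T^{0.27332}.$$
To my knowledge this exponent has not been improved.

Huang and Zhao [HZ] recently found a common Ramanujan prime of two forms with $p\ll(T_{\phi_1}T_{\phi_2})^{0.447374}$, and of three forms with $p\ll(T_{\phi_1}T_{\phi_2}T_{\phi_3})^{0.778798}$. They note that their argument fails for four or more forms.

### New results

**Theorem 1.** *There are absolute constants $C,\delta>0$ such that, for every $\phi$ and every $y\ge C\,T^{0.207}$,*
$$\sum_{\substack{p\le y,\ p\nmid N\\ |\lambda_\phi(p)|\le 2-\delta}}\frac{\log p}{p}\ \ge\ \delta\log y. \tag{1}$$
*In particular, the least Ramanujan prime of $\phi$ is $\ll (N(1+|t_\phi|))^{0.207}$.*

Thus we obtain a positive logarithmic proportion of Ramanujan primes in a range where not even one was known to exist.

**Theorem 2.** *Let $2\le m\le34$. Any $m$ primitive Hecke–Maass cusp forms $\phi_1,\dots,\phi_m$ have a common Ramanujan prime*
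$$p\ll (T_{\phi_1}\cdots T_{\phi_m})^{c_m}.$$
*One may take*
$$c_2=0.241,\qquad c_3=0.255,\qquad c_4=0.272,$$
*and in general any $c_m>\dfrac{69}{350\,(1-\sqrt{m/35})}$. The implied constant depends only on $m$ and $c_m$.*

Both theorems are unconditional. We do not improve the density $34/35$.

### Method

Suppose that $|\lambda_\phi(p)|>2$ for all $p\le y$. Following ideas of [KLSW] and [Ma], Luo and Zhou compare the mean value of the adjoint coefficients up to $y^u$ with the solution of a delay equation. That solution is $2q_2(u)$ in the notation below. The comparison is valid up to its first zero, $3.6588\ldots$, and their exponent is the reciprocal of this number.

The convexity bound gives more information than this. Once $y^u$ exceeds $T$, the mean value is negligible together with all its smoothed derivatives and forward translates in $u$. We find a linear combination of derivatives and translates of $q_2$ that stays positive up to $4.835$. Theorem 1 follows because $1/4.835<0.207$.

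Theorem 2 is proved independently in §5. It uses the Odlyzko–Poitou form of the explicit formula [P] and the polynomial behind the density $34/35$. Related positivity arguments were used for non-split primes by Li [L2] and Zaman [Z].

## 2. A positivity lemma

Let $q(u)=0$ for $u<0$, and let $q$ be the continuous function on $[0,\infty)$ with
$$q(u)=1\quad(0\le u\le1),\qquad uq'(u)=-4q(u-1)\quad(u>1). \tag{2}$$
Put $q_1(u)=\int_0^uq$ and $q_2(u)=\int_0^uq_1$. For $x\ge0$ define
$$f(x)=\Big(\frac{101}{100}-\frac1{x+1}\Big)q(x)-\frac15q_1(x)+\frac45q_2(x)+\frac15\Big(q(x+1)-q\big(x+\tfrac12\big)\Big).$$

**Lemma 3.** *We have $f(x)>0$ for $0\le x\le4.835$.*

**Proof.**

*Step 1: the interval $[0,1]$.* Here $q(x+1)=1-4\log(1+x)$ and $q(x+\frac12)\le1$. Hence
$$f(x)\ge f_0(x):=\frac1{100}+\frac{x}{1+x}-\frac x5+\frac{2x^2}5-\frac45\log(1+x).$$
Since
$$f_0'(x)=\frac{x(4x-1)(x+2)}{5(1+x)^2},$$
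the minimum of $f_0$ is $f_0(\frac14)=0.185-0.8\log1.25>0.006$.

*Step 2: twelve values of $f$.* For integers $k\ge1$ and $|z|\le1$, write
$$q\big(k+\tfrac12+\tfrac z2\big)=\sum_{j\ge0}a_{k,j}z^j.$$
Then $a_{1,0}=1-4\log\frac32$, and $a_{1,j}=4(-1)^j/(j3^j)$ for $j\ge1$. For $k\ge2$, equation (2) and continuity at $u=k$ give
$$a_{k,j+1}=-\frac{j\,a_{k,j}+4a_{k-1,j}}{(2k+1)(j+1)},\qquad \sum_j(-1)^ja_{k,j}=\sum_ja_{k-1,j}.$$
The first relation determines $a_{k,j}$ for $j\ge1$, and the second then determines $a_{k,0}$.

For any $K$, the numbers $M_j=\max_{k\le K}|a_{k,j}|$ satisfy $M_{j+1}\le M_j/3$ for $j\ge4$. Truncating any of these series after degree $j\ge4$ therefore costs at most $M_j/2$. The recurrence gives the following values, each with error less than $5\cdot10^{-6}$.

| $j$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|---|---|
| 0 | −0.621860 | −1.919398 | 0.174090 | 1.204861 | 0.501409 |
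| 1 | −1.333333 | 0.497488 | 1.096799 | −0.077373 | −0.438131 |
| 2 | 0.222222 | 0.483584 | −0.220482 | −0.239435 | 0.033983 |
| 3 | −0.049383 | −0.123737 | −0.071113 | 0.050400 | 0.026963 |
| 4 | 0.012346 | 0.028437 | 0.025296 | 0.003701 | −0.006420 |
| 5 | −0.003292 | −0.006525 | −0.006141 | −0.002578 | 0.000198 |
| 6 | 0.000914 | 0.001526 | 0.001353 | 0.000694 | 0.000141 |
| 7 | −0.000261 | −0.000366 | −0.000290 | −0.000152 | −0.000047 |
| 8 | 0.000076 | 0.000090 | 0.000062 | 0.000031 | 0.000011 |

These polynomials approximate $q$ on $[1,6]$ within $10^{-4}$. Integrating them gives $q_1$ within $4\cdot10^{-4}$ and $q_2$ within $8\cdot10^{-4}$ on $[1,5]$. We obtain the next table, in which the error in $f$ is less than $10^{-3}$. The last column is a lower bound for $\sqrt{f(x)}$ that allows for this error.

| $x$ | $q(x)$ | $q_1(x)$ | $q_2(x)$ | $q(x+1)-q(x+\frac12)$ | $f(x)$ | $\sqrt{f(x)}\ge$ |
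|---|---|---|---|---|---|---|
| 1 | 1 | 1 | 0.5 | −1.1507 | 0.4799 | 0.69 |
| 1.5 | −0.6219 | 1.0672 | 1.0504 | −0.1468 | 0.2182 | 0.46 |
| 1.75 | −1.2385 | 0.8327 | 1.2911 | 0.4661 | 0.1591 | 0.39 |
| 2 | −1.7726 | 0.4548 | 1.4548 | 0.8805 | 0.0495 | 0.22 |
| 2.15 | −1.9801 | 0.1712 | 1.5022 | 1.0597 | 0.0081 | 0.08 |
| 2.25 | −2.0298 | −0.0299 | 1.5093 | 1.1449 | 0.0168 | 0.12 |
| 2.5 | −1.9194 | −0.5297 | 1.4387 | 1.2130 | 0.1093 | 0.32 |
| 3 | −1.0389 | −1.2975 | 0.9634 | 0.8255 | 0.4058 | 0.63 |
| 3.5 | 0.1741 | −1.5093 | 0.2362 | 0.2053 | 0.6690 | 0.81 |
| 4 | 0.9996 | −1.1916 | −0.4563 | −0.2647 | 0.6300 | 0.79 |
| 4.5 | 1.2049 | −0.6154 | −0.9123 | −0.4387 | 0.3034 | 0.54 |
| 4.835 | 1.0611 | −0.2311 | −1.0527 | −0.4187 | 0.0102 | 0.09 |

The last column shows that consecutive nodes $a<b$ satisfy
$$\sqrt{f(a)}+\sqrt{f(b)}>\sqrt3\,(b-a). \tag{3}$$

*Step 3: the bound $f''\le6$ on $(1,5)$.* On this interval $f$ is $C^1$ and piecewise $C^2$. We use (2) and its consequence $uq''(u)=-q'(u)-4q'(u-1)$.

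- On $(1,2)$ we have $q\le1$, $q'<0$ and $0<q''\le4$.
- On $(2,3)$ we have $q'=(16\log(u-1)-4)/u$ and $q''=(16/(u-1)-q')/u>0$. Hence $-2\le q'\le2.4$, and $q''$ decreases from $9$, with $q''(2.5)<4$. Convexity gives $q\le-1.7$ on $[2,2.5]$ and $q\le-1$ on $[2,3]$. The tangent at $2.25$ gives $q\ge-2.2$.
- On $(3,4)$ it follows that $1\le q'\le3$, $|q|\le1.1$ and $-4.2\le q''\le2.4$.
- On $(4,5)$ it follows that $|q'|\le1.1$, $|q|\le2.2$ and $-3.3\le q''\le0$.
- On $(5,6)$ it follows that $|q'|\le1.8$ and $|q''|\le1.3$.

Now
$$f''=\Big(1.01-\frac1{x+1}\Big)q''+\Big(\frac2{(x+1)^2}-\frac15\Big)q'+\Big(\frac45-\frac2{(x+1)^3}\Big)q+\frac{q''(x+1)-q''(x+\frac12)}5 .$$
The four terms have the following upper bounds. Each row sums to less than $6$.

| Interval | First | Second | Third | Fourth |
|---|---|---|---|---|
| $(1,2)$ | 2.72 | 0 | 0.80 | 1.80 |
| $(2,2.5)$ | 6.52 | 0.09 | −1.23 | 0.48 |
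| $(2.5,3)$ | 3.04 | 0.18 | 0 | 1.32 |
| $(3,4)$ | 1.95 | 0 | 0.88 | 0.84 |
| $(4,5)$ | 0 | 0.22 | 1.76 | 0.92 |

*Step 4: interpolation.* Let $a<b$ be consecutive nodes, and let $x=(1-\theta)a+\theta b$ with $0<\theta<1$. By Step 3 and Cauchy–Schwarz,
$$\begin{aligned}f(x)&\ge(1-\theta)f(a)+\theta f(b)-3\theta(1-\theta)(b-a)^2\\&\ge\theta(1-\theta)\Big[\big(\sqrt{f(a)}+\sqrt{f(b)}\big)^2-3(b-a)^2\Big].\end{aligned}$$
This is positive by (3). ∎

## 3. A test function

Let $X\ge0$ be a random variable with the generalized Dickman law
$$\mathbb E\,e^{-zX}=\exp\Big(4\int_0^1\frac{e^{-zt}-1}{t}\,dt\Big). \tag{4}$$

**Proposition 4.** *There is a real function $w\in C_c^\infty(\mathbb R)$ such that:*

1. *$w$ is supported in $[4.832,\infty)$, and $\int w=0$;*
2. *$w(u)\ge0$ for $u\ge6$;*
3. *$\mathbb E\,w(v+X)>0$ for $0\le v\le6$.*

**Proof.** The right side of (4) tends to $0$ as $z\to+\infty$, so $X$ has no atom at $0$. Differentiating (4) in $z$ shows that $X$ has a density $R$, vanishing for $u<0$, with
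$$uR(u)=4\int_{u-1}^uR(t)\,dt.$$
Hence $R(u)=cu^3/6$ on $[0,1]$. We have $c>0$, since otherwise $R$ would vanish identically. The integral equation also shows that $R$ has no first positive zero, so $R>0$ on $(0,\infty)$.

Successive differentiation gives
$$uR^{(j+1)}(u)=(3-j)R^{(j)}(u)-4R^{(j)}(u-1)\qquad(0\le j\le3).$$
Thus $R\in C^2(\mathbb R)$, and $R'''$ is continuous on $(0,\infty)$. Comparison with (2) gives
$$R'''=cq,\qquad R''=cq_1,\qquad R'=cq_2.$$

Let $\eta$ be a smooth probability density supported in $[4.833,4.835]$. Put
$$w_0(u)=-\tfrac45\eta'(u)-\tfrac15\eta''(u)-\tfrac{101}{100}\eta'''(u)+\tfrac15\eta'''(u-\tfrac12)-\tfrac15\eta'''(u-1)+\tfrac14\eta^{(4)}(u-1).$$
Then $\int w_0=0$. Integration by parts gives, for $0\le a\le1$,
$$\begin{aligned}
-\mathbb E\,\eta'(v+X)&=c\int_0^\infty\eta(v+x)q_2(x)\,dx,\\
\mathbb E\,\eta''(v+X)&=c\int_0^\infty\eta(v+x)q_1(x)\,dx,\\
-\mathbb E\,\eta'''(v+X-a)&=c\int_0^\infty\eta(v+x)q(x+a)\,dx+c\int_0^a\eta(v-s)\,ds,\\
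\mathbb E\,\eta^{(4)}(v+X-1)&=c\,\eta(v-1)-4c\int_0^\infty\eta(v+x)\frac{q(x)}{x+1}\,dx.
\end{aligned}$$
The last line uses (2) and the jump of $q$ at $0$. Adding these identities, we get
$$\frac1c\,\mathbb E\,w_0(v+X)=\int_0^\infty\eta(v+x)f(x)\,dx+\frac15\int_{1/2}^1\eta(v-s)\,ds+\frac14\eta(v-1).$$
For $v\ge0$, only $x\le4.835$ contributes to the first integral. By Lemma 3, the right side is nonnegative for all $v\ge0$. For $0\le v\le4.833$ it is at least $\min_{[0,4.835]}f>0$.

Finally, take smooth probability densities $\eta_1$ and $\eta_2$ supported in $[7,8]$ and $[4.832,4.833]$ respectively. Put
$$w=w_0+\varepsilon(\eta_1-\eta_2).$$
Properties 1 and 2 hold for every $\varepsilon>0$. Since $R>0$ on $(0,\infty)$, we have $\mathbb E\,\eta_1(v+X)>0$ for $0\le v\le6$. The function $\mathbb E\,\eta_2(v+X)$ is bounded, and it vanishes for $v\ge4.833$. So property 3 holds when $\varepsilon$ is small enough. ∎

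We fix this $w$, which does not depend on $\phi$.

## 4. Proof of Theorem 1

Let $\pi$ be the cuspidal representation attached to $\phi$. Consider the Rankin–Selberg $L$-function with the factors at $p\mid N$ removed:
$$D(s)=L^{(N)}(s,\pi\times\tilde\pi)=\sum_{n\ge1}\frac{r(n)}{n^s}=\exp\Big(\sum_{p\nmid N}\sum_{k\ge1}\frac{|\alpha_p^k+\beta_p^k|^2}{k\,p^{ks}}\Big). \tag{5}$$
It equals $\zeta^{(N)}(s)L^{(N)}(s,\operatorname{Ad}\pi)$. It is holomorphic apart from a simple pole at $s=1$, and it has polynomial growth in vertical strips [GJ]. This includes the dihedral case.

The analytic conductor of $\operatorname{Ad}\pi$ is $O(T^2)$, and the removed factors cost $O_\varepsilon(N^\varepsilon)$. The convexity bound therefore gives
$$D(\tfrac34+i\tau)\ll_\varepsilon T^{1/4+\varepsilon}(1+|\tau|). \tag{6}$$
This is the analytic input used in [LZ]. It is unconditional: see [IK, Chapter 5], and [L1] for the required bound at the edge of the critical strip.

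**Lemma 5.** *There is an absolute $\kappa>0$ such that, for $y\ge\max(3,T^{0.207})$,*
$$S:=\sum_n\frac{r(n)}n\,w\Big(\frac{\log n}{\log y}\Big)\ll y^{-\kappa}.$$

**Proof.** Put $\widehat w(z)=\int w(u)e^{zu}\,du$. Mellin inversion gives
$$S=\frac{\log y}{2\pi i}\int_{(2)}D(s)\,\widehat w\big((s-1)\log y\big)\,ds.$$
Since $\widehat w(0)=0$, the integrand is holomorphic at $s=1$. Move the contour to $\Re s=\frac34$. On this line, three integrations by parts give
$$\widehat w\big((s-1)\log y\big)\ll y^{-4.832/4}\big(|s-1|\log y\big)^{-3}.$$
By (6), $S\ll_\varepsilon T^{1/4+\varepsilon}y^{-4.832/4}$. This proves the lemma, because $T\le y^{1/0.207}\le y^{4.831}$. ∎

Let $\delta>0$ be small and $C$ large, both to be chosen absolutely. Suppose that (1) fails for some $y\ge CT^{0.207}$. We will show that $S\gg1$.

**Factoring out the small primes.** Let
$$\mathcal P=\{p\le y:\ p\nmid N,\ |\lambda_\phi(p)|>2-\delta\}.$$
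We have $\sum_{p\mid N}(\log p)/p\ll\log\log 3N$ and $N\le y^5$. So, if $C$ is large in terms of $\delta$,
$$\sum_{p\le y,\ p\notin\mathcal P}\frac{\log p}p\le2\delta\log y. \tag{7}$$
Define
$$D_0(s)=\exp\Big((2-\delta)^2\sum_{p\in\mathcal P}p^{-s}\Big)=\sum_n\frac{a(n)}{n^s},\qquad \frac{D(s)}{D_0(s)}=\sum_d\frac{b(d)}{d^s}.$$
By (5), the logarithms of both series have nonnegative coefficients. Hence $a(n)\ge0$, $b(d)\ge0$, $b(1)=1$ and $D_0(1)\ge1$.

Let $Y\ge0$ be the random variable that takes the value $\log n/\log y$ with probability $a(n)/(nD_0(1))$. Since $r=a*b$,
$$S=D_0(1)\sum_d\frac{b(d)}d\ \mathbb E\,w\Big(\frac{\log d}{\log y}+Y\Big). \tag{8}$$

**Comparing $Y$ with $X$.** For real $\tau$, put $k_\tau(t)=(e^{i\tau t}-1)/t$. Then $|k_\tau|\le|\tau|$ and $|k_\tau'|\le\tau^2/2$, and
$$\mathbb E\,e^{i\tau Y}=\exp\Big(\frac{(2-\delta)^2}{\log y}\sum_{p\in\mathcal P}\frac{\log p}p\,k_\tau\Big(\frac{\log p}{\log y}\Big)\Big).$$
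Apply (7), Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$, and partial summation. If $\log C\ge1/\delta$, the exponent equals
$$4\int_0^1k_\tau(t)\,dt+O\big(\delta(1+\tau^2)\big).$$
Both the exponent and this main term have real part at most $0$. The exponential function is $1$-Lipschitz on that half-plane, so (4) gives
$$\mathbb E\,e^{i\tau Y}-\mathbb E\,e^{i\tau X}\ll\delta(1+\tau^2).$$
By Fourier inversion,
$$\mathbb E\,w(v+Y)=\mathbb E\,w(v+X)+O(\delta) \tag{9}$$
uniformly in $v$, with an absolute implied constant.

**Conclusion.** Let $\omega=\min_{0\le v\le6}\mathbb E\,w(v+X)$. This is positive by Proposition 4 and continuity. Choose $\delta$ so that the error in (9) is at most $\omega/2$. Then
$$\mathbb E\,w(v+Y)\ge\omega/2\qquad(0\le v\le6).$$
For $v\ge6$ we have $\mathbb E\,w(v+Y)\ge0$, because $Y\ge0$ and $w\ge0$ on $[6,\infty)$.

Every term in (8) is therefore nonnegative, and the term $d=1$ gives $S\ge\omega/2$. For $C$ large enough this contradicts Lemma 5. ∎

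## 5. Proof of Theorem 2

Call $g:\mathbb R\to[0,1]$ *admissible* if it is even, continuous, piecewise $C^2$ and compactly supported, has nonnegative Fourier transform, and satisfies $g(0)=1$. The following proposition is a version of the $34/35$ theorem that is uniform in the conductor.

**Proposition 6.** *For every admissible $g$, every $\phi$ and every $y\ge3$,*
$$\sum_{\substack{p\nmid N\\|\lambda_\phi(p)|>2}}\frac{\log p}p\,g\Big(\frac{\log p}{\log y}\Big)\le\frac{\log y}{35}\int_0^\infty g+\frac{69}{350}\log T+O_g(1).$$

**Proof.** If $\pi$ is of dihedral, tetrahedral or octahedral type, then every unramified prime is a Ramanujan prime [KS], and the sum is empty.

Otherwise
$$\pi_0=1,\qquad \pi_1=\operatorname{Ad}\pi,\qquad \pi_2=\operatorname{Sym}^4\pi\otimes\chi^{-2}$$
are self-dual cuspidal representations of degrees $1,3,5$. These lifts are compatible with the local Langlands correspondence at every place [GJ, K, KS, He]. Put
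$$Z(s)=\prod_{0\le i,j\le2}L(s,\pi_i\times\pi_j)^{(2i+1)(2j+1)},\qquad \xi(s)=M^{s/2}Z(s)\prod_{l=1}^{1225}\Gamma_{\mathbb R}(s+\mu_l),$$
where $M$ is the conductor of $Z$ and the $\mu_l$ are its archimedean parameters.

We use these standard facts from Rankin–Selberg theory (see [IK, §5.12] and [HR]):

- $\xi(s)=\pm\xi(1-s)$.
- The only poles of $\xi$ are at $0$ and $1$, each of order $1+9+25=35$. The entire function $(s(1-s))^{35}\xi(s)$ has order $1$.
- All zeros of $\xi$ lie in $0\le\Re s\le1$.
- $-Z'/Z(s)=\sum\Lambda_Z(n)n^{-s}$ for $\Re s>1$, and $\Lambda_Z(n)\ge0$ for all $n$.

For $p\nmid N$, put $A=|\lambda_\phi(p)|^2-1$. The $p$-th coefficients of $\pi_1$ and $\pi_2$ are $A$ and $A^2-A-1$. Hence
$$\Lambda_Z(p)=(5A^2-2A-4)^2\log p\ge1225\log p\qquad\text{if }|\lambda_\phi(p)|>2. \tag{10}$$

**The conductor.** Write $V_k=\operatorname{Sym}^{2k}\otimes\det^{-k}$. The representation $V_0\oplus3V_1\oplus5V_2$ has weight multiplicities $5,8,9,8,5$. In its tensor square $\bigoplus n_kV_k$, the zero weight has multiplicity
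$$\sum n_k=81+2\cdot64+2\cdot25=259.$$
Therefore $\sum2k\,n_k=1225-259=966$.

Let $\sigma$ be the Weil–Deligne parameter of $\pi$ at a prime, with conductor exponent $a(\sigma)$. We claim that $a(V_k\circ\sigma)\le2k\,a(\sigma)$. This is clear for $k=0$. For $k\ge1$ there are three cases.

- If $\sigma=\chi_1\oplus\chi_2$, then $V_k\circ\sigma=\bigoplus_{|j|\le k}(\chi_1/\chi_2)^j$. The term $j=0$ has exponent $0$, and every other term has exponent at most $a(\sigma)$.
- If $\sigma$ is special, then $a(V_k\circ\sigma)=2k$ and $a(\sigma)\ge1$.
- If $\sigma$ is irreducible, its upper ramification break is $a(\sigma)/2-1$. The breaks of $V_k\circ\sigma$ are no larger, so $a(V_k\circ\sigma)\le(2k+1)a(\sigma)/2\le 2k\,a(\sigma)$.

It follows that $M\le N^{966}$.

Each $\mu_l$ has the form $2ijt_\phi+e$ with $|j|\le4$ and $e\in\{0,1\}$. Exactly $966$ of the indices have $j\ne0$. Thus
$$\log M+\sum_l\log(1+|\mu_l|)\le966\log T+O(1). \tag{11}$$
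The Kim–Sarnak bound $|\Im t_\phi|\le7/64$ [K, Appendix 2] also gives $\Re\mu_l\ge-7/8$.

**The explicit formula.** Following [P], put
$$F(x)=\frac{g(x/\log y)}{\cosh(x/2)},\qquad\Phi(s)=\int_{\mathbb R}F(x)e^{(s-1/2)x}\,dx.$$
Then $\Phi$ is entire, $\Phi(s)=\Phi(1-s)$, and $\Phi$ decays quadratically in vertical strips. Moreover
$$\Re\Phi(1+i\tau)=\int_{\mathbb R}g(x/\log y)\cos(\tau x)\,dx\ge0.$$
By the minimum principle, $\Re\Phi\ge0$ throughout $0\le\Re s\le1$. Also $\Phi(0)=\Phi(1)=2\log y\int_0^\infty g$.

The residue theorem and the functional equation give
$$\sum_\rho\Phi(\rho)-140\log y\int_0^\infty g=\frac1{\pi i}\int_{(2)}\frac{\xi'}{\xi}(s)\Phi(s)\,ds,$$
where $\rho$ runs over the zeros of $\xi$. By Mellin inversion, the right side equals
$$\log M+\sum_l\frac1{\pi i}\int_{(2)}\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(s+\mu_l)\Phi(s)\,ds-4\sum_n\frac{\Lambda_Z(n)}{n+1}\,g\Big(\frac{\log n}{\log y}\Big).$$

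Move each gamma integral to the line $s=\frac{15}{16}+i\tau$. No pole is crossed, because $\Re(s+\mu_l)\ge\frac1{16}$. The $L^1$ norm of $F(x)e^{7x/16}$ and the total variation of its derivative are $O_g(1)$, uniformly for $y\ge3$. Hence $\Phi(s)\ll_g(1+|\tau|)^{-2}$ on this line. Stirling's formula gives
$$2\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(s+\mu_l)=\log(1+|\mu_l|)+O\big(\log(2+|\tau|)\big).$$
So the $l$-th gamma term is $\log(1+|\mu_l|)+O_g(1)$.

Take real parts, discard the zeros, and apply (11). This gives
$$4\sum_n\frac{\Lambda_Z(n)}{n+1}\,g\Big(\frac{\log n}{\log y}\Big)\le140\log y\int_0^\infty g+966\log T+O_g(1).$$
Keep only the primes in (10) and divide by $4900$. Replacing $p+1$ by $p$ then costs $O(1)$, and the proposition follows. ∎

**Proof of Theorem 2.** Put $\mathcal T=\prod_iT_{\phi_i}$, and suppose that there is no common Ramanujan prime up to some $y\ge3$. Then every $p\le y$ either divides one of the levels or has $|\lambda_{\phi_i}(p)|>2$ for some $i$. Sum Proposition 6 over $i$ and use Mertens' estimate. We obtain
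$$\Big(\int_0^1g-\frac m{35}\int_0^\infty g\Big)\log y\le\frac{69}{350}\log\mathcal T+O_g(\log\log 3\mathcal T). \tag{12}$$

The function $g(t)=\max(0,\,1-|t|\sqrt{m/35})$ is admissible. For this choice, the bracket in (12) equals $1-\sqrt{m/35}$, which is positive for $m\le34$. This proves the general bound.

For small $m$, take instead
$$g(t)=\Big(1-\frac{|t|}4\Big)\cos\frac{\pi t}4+\frac1\pi\sin\frac{\pi|t|}4\qquad(|t|\le4),$$
with $g(t)=0$ otherwise. This is the normalized self-convolution of $\cos(\pi t/4)\mathbf 1_{[-2,2]}(t)$, so it is admissible. We have
$$\int_0^1g=\frac3{\sqrt2\,\pi}+\frac{8-4\sqrt2}{\pi^2}>0.9126,\qquad\int_0^\infty g=\frac{16}{\pi^2}<1.6212.$$
For $m=2,3,4$, the bracket in (12) exceeds $0.8199$, $0.7736$ and $0.7273$ respectively. Dividing $69/350$ by these numbers gives values less than $0.241$, $0.255$ and $0.272$. ∎

## References

[GJ] S. Gelbart and H. Jacquet, *A relation between automorphic representations of GL(2) and GL(3)*, Ann. Sci. École Norm. Sup. 11 (1978), 471–542.

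[He] G. Henniart, *Sur la fonctorialité, pour GL(4), donnée par le carré extérieur*, Mosc. Math. J. 9 (2009), 33–45.

[HR] J. Hoffstein and D. Ramakrishnan, *Siegel zeros and cusp forms*, Int. Math. Res. Not. (1995), 279–308.

[HZ] T. Huang and S. Zhao, *On Ramanujan primes for Hecke–Maass cusp forms*, arXiv:2605.09807.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[K] H. Kim, *Functoriality for the exterior square of GL₄ and the symmetric fourth of GL₂*, with appendices by D. Ramakrishnan and by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139–183.

[KLSW] E. Kowalski, Y.-K. Lau, K. Soundararajan and J. Wu, *On modular signs*, Math. Proc. Cambridge Philos. Soc. 149 (2010), 389–411.

[KS] H. Kim and F. Shahidi, *Cuspidality of symmetric powers with applications*, Duke Math. J. 112 (2002), 177–197.

[L1] X. Li, *Upper bounds on L-functions at the edge of the critical strip*, Int. Math. Res. Not. (2010), 727–755.

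[L2] X. Li, *The smallest prime that does not split completely in a number field*, Algebra Number Theory 6 (2012), 1061–1096.

[LZ] W. Luo and F. Zhou, *On the Hecke eigenvalues of Maass forms*, arXiv:1405.4937.

[Ma] K. Matomäki, *On signs of Fourier coefficients of cusp forms*, Math. Proc. Cambridge Philos. Soc. 152 (2012), 207–222.

[P] G. Poitou, *Sur les petits discriminants*, Séminaire Delange–Pisot–Poitou 18 (1976/77), exposé 6.

[R] D. Ramakrishnan, *On the coefficients of cusp forms*, Math. Res. Lett. 4 (1997), 295–307.

[Z] A. Zaman, *The least unramified prime which does not split completely*, arXiv:1704.03451.
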